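\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}

\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\vol}{vol}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of Robustness for Phase Retrieval\\ from Time-Frequency Structured Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pfander and Salanevich showed that a polarization algorithm robustly recovers a signal in $\CC^M$ from $O(M\log M)$ noisy intensity measurements with time-frequency structure. We give a short proof of their theorem, for the same measurements and the same algorithm. The main step is an averaging argument which shows that, for arbitrary edge phases, the second eigenvalue of the connection Laplacian is at least one ninth of the spectral gap of the graph. Apart from elementary probability and linear algebra, we use only the classical Cheeger inequality. The proof also yields an error bound that is linear in the noise and an explicit rate for the failure probability.
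\end{abstract}

\section{Introduction}

Detectors in optics and crystallography record the intensity of a wave and lose its phase \cite{Millane}. Recovering the wave from such data is the \emph{phase retrieval} problem. In finite dimensions, one is given a frame $\Phi=\{\varphi_j\}_{j=1}^N\subset\CC^M$ and the numbers
\begin{equation}\label{eq:intro}
b_j=|\langle x,\varphi_j\rangle|^2+\nu_j,\qquad j=1,\dots,N,
\end{equation}
where $\nu$ is an unknown real noise vector. The task is to estimate $x$ up to a factor $e^{i\theta}$.

The first guarantees for PhaseLift \cite{CSV} and for the polarization method of Alexeev, Bandeira, Fickus, and Mixon \cite{ABFM} concern frames built from independent random vectors. A diffraction experiment instead produces Fourier transforms of masked copies of the signal. Bandeira, Chen, and Mixon \cite{BCM} adapted polarization to such measurements and proved exact recovery in the absence of noise. Pfander and Salanevich \cite{PS} then proved a robustness guarantee for measurements derived from a Gabor frame with a random window. Subsequent work has treated injectivity for multi-window Gabor frames \cite{Sal} and the behavior of Gabor frames under erasures \cite{SS}, but we know of no other proof of the robustness guarantee.

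\subsection{Main result}

The frame of \cite{PS} consists of a Gabor frame $\Phi_\Lambda$, indexed by $\Lambda=F\times\ZZ_M$, and of three further vectors for each edge of a random graph on $\Lambda$. A parameter $d$ sets the density of this graph. We prove the following form of \cite[Theorems 1.1 and 4.7]{PS}; the admissible parameters are listed in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:intro}
Let $\kappa,C_1>0$, and let $|F|$ and $d$ be sufficiently large constants. There is a constant $C''$, independent of $M$, such that the following holds for each fixed $x\in\CC^M\setminus\{0\}$ with probability $1-O(M^{-\kappa})$. Whenever the noise in \eqref{eq:intro} satisfies $\|\nu\|_2\le C_1\|x\|_2^2/M$, the output $\tilde x$ of Algorithm~\ref{alg} obeys
\[
\min_{\theta\in[0,2\pi)}\|\tilde x-e^{i\theta}x\|_2^2\le\frac{C''\sqrt M\,\|\nu\|_2}{\Delta},
\qquad\text{where}\quad
\Delta=\min_{\substack{\Lambda'\subset\Lambda\\ |\Lambda'|\ge\frac23|\Lambda|}}\sigma_{\min}^2(\Phi_{\Lambda'}^*).
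\]
\end{theorem}

The proof in \cite{PS} combines four results. The first is a two-sided bound on the order statistics of Gabor coefficients, obtained from surface integrals and variance estimates. The others are imported: the expansion of the random graph \cite{BCM}, a guarantee for graph pruning \cite{ABFM}, and a guarantee for angular synchronization \cite{ABFM}. The last rests in turn on the Cheeger inequality for the connection Laplacian of Bandeira, Singer, and Spielman \cite{BSS}.

We assume none of these results, and we simplify the argument in two main ways.
\begin{itemize}
\item We bound the \emph{second} eigenvalue of the connection Laplacian from below, regardless of the noise (Lemma~\ref{lem:second}). The synchronization guarantee then follows from one orthogonal projection, and the inequality of \cite{BSS} is not needed.
\item We bound the reconstruction error deterministically in terms of the smallest \emph{measured} intensity that the algorithm keeps (Lemma~\ref{lem:det}). This bound has a power of $M$ to spare. Markov's inequality and a union bound therefore take the place of the theorem on order statistics, and the removal of large coefficients plays no role.
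\end{itemize}
For expansion and pruning we give condensed versions of known arguments.

\begin{remark}
The theorem in \cite{PS} is stated for small $C_1$ and ``with overwhelming probability''. Its proof controls the frame coefficients with probability $1-2/k^2$, and the constants depend on $k$. Here $C_1$ is arbitrary, and the failure probability tends to zero while the constants stay fixed. A polynomial rate is the best possible kind: with probability at least $M^{-d+o(1)}$ the graph has no edges.
\end{remark}

Section~\ref{sec:setup} collects the standard facts we use, and Section~\ref{sec:alg} describes the measurements and the algorithm. Section~\ref{sec:robust} proves the error bound with $\kappa=1/5$. A counting argument in the appendix raises $\kappa$ to any prescribed value.

\section{Notation and setup}\label{sec:setup}

Inner products are linear in the first argument, and $\one$ is the all-ones vector. A finite family of vectors is identified with the matrix having them as columns, and $\sigma_{\min}(B)=\min_{\|z\|_2=1}\|Bz\|_2$.

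\subsection{Phases and polarization}

A \emph{phase} of $z\in\CC$ is a number $u$ with $|u|=1$ and $z=|z|u$. Thus every unimodular number is a phase of $0$. If $u$ and $s$ are phases of $z$ and $w$, respectively, then
\begin{equation}\label{eq:phase}
|w|\,|u-s|\le\big||w|u-z\big|+|z-w|\le2|z-w|.
\end{equation}
With $\omega=e^{2\pi i/3}$, expanding the squares gives the polarization identity of \cite{ABFM},
\begin{equation}\label{eq:polar}
z\overline w=\frac13\sum_{t=0}^2\omega^{-t}|z+\omega^{-t}w|^2 .
\end{equation}

\subsection{Gabor frames with a random window}

For $\lambda=(k,\ell)\in\ZZ_M\times\ZZ_M$, the \emph{time-frequency shift} $\pi(\lambda)$ is the unitary operator on $\CC^M$ given by $(\pi(\lambda)g)(j)=e^{2\pi i\ell j/M}g(j-k)$. We write $\Phi_\Lambda=\{\pi(\lambda)g\}_{\lambda\in\Lambda}$.

If $g$ is uniform on the unit sphere of $\CC^M$, $M\ge2$, and $w$ is a fixed unit vector, then
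\begin{equation}\label{eq:beta}
\PP\{|\langle w,g\rangle|^2>a\}=(1-a)^{M-1},\qquad 0\le a<1 .
\end{equation}
Indeed, writing $g$ as a normalized Gaussian vector shows that $|\langle w,g\rangle|^2$ has the law of $X_1/(X_1+\dots+X_M)$ with independent standard exponentials $X_j$. Conditioning on $X_2,\dots,X_M$, we find that the probability is $(\EE e^{-aX_2/(1-a)})^{M-1}=(1-a)^{M-1}$.

\subsection{Graph Laplacians}

Let $H=(V,E_H)$ be a connected simple graph with at least two vertices. Edge sets contain both orientations of each edge. We put $\vol S=\sum_{\lambda\in S}\deg\lambda$ and write $e(S,S^c)$ for the number of edges from $S$ to its complement. Equip $\CC^V$ with the inner product
\[
\langle f,h\rangle_H=\frac1{\vol V}\sum_{\lambda\in V}(\deg\lambda)f_\lambda\overline{h_\lambda},
\]
so that $\|\one\|_H=1$. A \emph{connection} is a family $A=(A_{\lambda\mu})_{(\lambda,\mu)\in E_H}$ of unimodular numbers with $A_{\mu\lambda}=\overline{A_{\lambda\mu}}$. Its \emph{connection Laplacian} $L_A$ is self-adjoint for this inner product. The operator and its quadratic form are
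\begin{equation}\label{eq:form}
\begin{split}
(L_Af)_\lambda&=\frac1{\deg\lambda}\sum_{\mu\sim\lambda}(f_\lambda-A_{\lambda\mu}f_\mu),\\
\langle L_Af,f\rangle_H&=\frac1{2\vol V}\sum_{(\lambda,\mu)\in E_H}|f_\lambda-A_{\lambda\mu}f_\mu|^2 .
\end{split}
\end{equation}
The choice $A\equiv1$ gives the usual normalized Laplacian $L$. Its second smallest eigenvalue is the \emph{spectral gap} $\gap(H)$. Since $L\one=0$,
\begin{equation}\label{eq:poincare}
\langle Lf,f\rangle_H\ge\gap(H)\left(\|f\|_H^2-|\langle f,\one\rangle_H|^2\right).
\end{equation}

\emph{Spectral clustering} sorts the vertices by the values of a real eigenvector of $L$ for the eigenvalue $\gap(H)$. Among the nonempty proper initial segments $S$, it selects one that minimizes $e(S,S^c)/\min\{\vol S,\vol S^c\}$. We call $(S,S^c)$ the \emph{spectral cut}. The classical Cheeger inequality \cite{Alon,AM}, in its constructive form \cite{Chung}, states that this cut satisfies
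\begin{equation}\label{eq:cheeger}
e(S,S^c)\le\sqrt{2\gap(H)}\,\min\{\vol S,\vol S^c\}.
\end{equation}
For disconnected $H$ we set $\gap(H)=0$, and a spectral cut is any partition into two nonempty sets with no edges between them. Then \eqref{eq:cheeger} still holds.

\section{Phase retrieval from Gabor measurements}\label{sec:alg}

\subsection{The measurements and their graph}

We recall the construction of \cite{PS}. Let $F\subset\ZZ_M$ be any set of constant size $K$, and put $\Lambda=F\times\ZZ_M$ and $n=|\Lambda|=KM$. The window $g$ is uniform on the unit sphere of $\CC^M$. A random set $D$ contains each element of $\ZZ_M$ independently with probability $p=d\log M/M$, where $M$ is large enough that $p<1$. Set $C=(D\cup(-D))\setminus\{0\}$. The \emph{graph of measurements} $G=(\Lambda,E)$ joins $(k,\ell)$ to $(k',\ell')$ when $\ell'-\ell\in C$. It is regular of degree $r=K|C|$.

Write $y_\lambda=\langle x,\pi(\lambda)g\rangle$. The measurement vectors are $\pi(\lambda)g$ and $\pi(\lambda)g+\omega^t\pi(\mu)g$, so the data are
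\begin{equation}\label{eq:meas}
\begin{aligned}
b_\lambda&=|y_\lambda|^2+\nu_\lambda, &&\lambda\in\Lambda,\\
b_{\lambda\mu t}&=|y_\lambda+\omega^{-t}y_\mu|^2+\nu_{\lambda\mu t}, &&(\lambda,\mu)\in E,\ t\in\{0,1,2\}.
\end{aligned}
\end{equation}

As in \cite{BCM}, expansion of $G$ follows from Fourier diagonalization and a Chernoff bound. We need only a one-sided bound on the eigenvalues, which shortens the computation.

\begin{lemma}\label{lem:graph}
Let $0<\eta<1$. With probability at least $1-5M^{1-d\eta^2/6}$, we have $\gap(G)\ge1-\eta$ and $r\le4Kd\log M$.
\end{lemma}

\begin{proof}
The adjacency matrix of $G$ is the Kronecker product of the $K\times K$ all-ones matrix with a circulant matrix. Apart from zeros, its eigenvalues are $K\sum_{c\in C}\cos(2\pi jc/M)$, $j\in\ZZ_M$. Put $\phi_j(c)=\eta\cos(2\pi jc/M)-\eta^2$ and $Z_j=\frac12\sum_{c\in C}\phi_j(c)$. If $Z_j<0$ for all $j\ne0$, then $C\neq\emptyset$ and $\gap(G)\ge1-\eta$.

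Fix $j\ne0$. By convexity, $e^{\eta a}\le\cosh\eta+a\sinh\eta$ for $|a|\le1$. The cosines sum to zero over $\ZZ_M$, so
\[
\sum_{c\in\ZZ_M}(e^{\phi_j(c)}-1)\le M(e^{-\eta^2}\cosh\eta-1)\le M(e^{-\eta^2/2}-1)\le-\frac{M\eta^2}3 .
\]
The pairs $\{c,-c\}$ with $2c\ne0$ lie in $C$ independently, each with probability $q=2p-p^2\in[p,1]$. The element $M/2$, if present, adds at most $1/8$ to $Z_j$. Dropping the terms with $2c=0$ increases the last sum by at most $2$. Hence
\[
\PP\{Z_j\ge0\}\le\EE e^{Z_j}\le\exp\Big(\frac18+\frac q2\sum_{2c\ne0}(e^{\phi_j(c)}-1)\Big)
\le e^{9/8-qM\eta^2/6}\le4M^{-d\eta^2/6}.
\]
Finally, $r\le2K|D|$ and $\PP\{|D|>2d\log M\}\le M^{-2d}\,\EE e^{|D|}\le M^{(e-3)d}\le M^{-d/4}$. A union bound completes the proof.
\end{proof}

\subsection{The reconstruction algorithm}

Choose one orientation $(\lambda,\mu)$ of each edge. By \eqref{eq:polar},
\begin{equation}\label{eq:edge}
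\frac13\sum_{t=0}^2\omega^{-t}b_{\lambda\mu t}=y_\lambda\overline{y_\mu}+\varepsilon_{\lambda\mu},
\qquad
\varepsilon_{\lambda\mu}=\frac13\sum_{t=0}^2\omega^{-t}\nu_{\lambda\mu t}.
\end{equation}
Let $A_{\lambda\mu}$ be a phase of the left-hand side, and define $A_{\mu\lambda}$ and $\varepsilon_{\mu\lambda}$ by complex conjugation. Then $A$ is a connection on $G$ that can be computed from the data.

\begin{algorithm}[{\cite[Algorithm 3]{PS}}]\label{alg}
The parameters are $\alpha,\beta\in(0,1)$ and $\tau>0$. Ties are broken arbitrarily.
\begin{enumerate}
\item Remove from $G$ the $\lfloor(1-\alpha)n\rfloor+1$ vertices with the smallest $b_\lambda$ and the $\lfloor(1-\beta)n\rfloor+1$ vertices with the largest $b_\lambda$.
\item While the remaining induced subgraph has spectral gap less than $\tau$, compute its spectral cut and remove the side with fewer vertices. Call the result $G''=(\Lambda'',E'')$.
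\item Compute an eigenvector $v$ for the smallest eigenvalue of $L_A$ on $G''$, and let $u_\lambda$ be a phase of $v_\lambda$.
\item Put $c_\lambda=u_\lambda\sqrt{b_\lambda}$ for $\lambda\in\Lambda''$, and return $\tilde x=(\Phi_{\Lambda''}\Phi_{\Lambda''}^*)^{-1}\Phi_{\Lambda''}c$.
\end{enumerate}
\end{algorithm}

\begin{remark}
Step 3 is \emph{angular synchronization} \cite{Singer}. Steps 2 and 3 are invoked by name in \cite{PS}, with reference to \cite{ABFM}. We have written them out following \cite{ABFM}, from which we also take the orientation of the edges and the definition of the spectral gap. The symmetrically normalized Laplacians used there are conjugate to ours by a positive diagonal matrix. This changes neither the eigenvalues nor the phases of the eigenvectors.
\end{remark}

\section{Robustness of the reconstruction}\label{sec:robust}

We analyze Steps 2, 3, and 4 in turn. The four lemmas of this section are deterministic.

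\subsection{Size of the pruned graph}

Step 2 is handled by counting the edges that leave the removed set. This is the idea of the pruning guarantee in \cite{ABFM}, and it is common in the study of expanders; see, for instance, \cite{Kriv}.

\begin{lemma}\label{lem:prune}
Suppose that $n\ge3$ and $\gap(G)\ge\gamma$, where $0<\gamma\le1$. If the set $R$ removed in Step~1 satisfies $|R|/n+\sqrt{2\tau}\le2\gamma/9$, then Step~2 ends with $|\Lambda''|\ge2n/3$ and $\gap(G'')\ge\tau$.
\end{lemma}

\begin{proof}
Each round removes a vertex, so it suffices to show that the set $U$ of all removed vertices never has more than $n/3$ elements. This is true for $U=R$. Consider the first round after which it fails, and put $\rho=|U|/n$. That round removed at most half of a set of at least $2n/3$ vertices, so $1/3<\rho\le2/3$.

An edge from $U$ to $U^c$ either starts in $R$ or crosses one of the spectral cuts. By \eqref{eq:cheeger}, the cut that removed a set $S$ has at most $\sqrt{2\tau}\,r|S|$ edges. Applying \eqref{eq:poincare} on $G$ to the indicator of $U$, we reach the contradiction
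\[
\frac{2\gamma}9\le\gamma\rho(1-\rho)\le\frac{e(U,U^c)}{rn}\le\frac{|R|}n+\rho\sqrt{2\tau}<\frac{2\gamma}9 .\qedhere
\]
\end{proof}

\subsection{Accuracy of angular synchronization}

By \eqref{eq:form} and the triangle inequality, $\langle L_Af,f\rangle_H\ge\langle L|f|,|f|\rangle_H$, where $|f|$ is the entrywise modulus. This is the diamagnetic inequality. It is used in \cite{BSS} to show that a vector of low energy has almost constant modulus. We add the observation that the vectors of a two-dimensional space cannot all have almost constant modulus. We have not found the resulting bound in the literature.

\begin{lemma}\label{lem:second}
For every connection $A$ on a connected graph $H$, the second smallest eigenvalue $\xi_2$ of $L_A$, counted with multiplicity, satisfies $\xi_2\ge\gap(H)/9$.
\end{lemma}

\begin{proof}
Let $v,w$ be orthonormal eigenvectors for the two smallest eigenvalues. Put $f=z_1v+z_2w$, with $(z_1,z_2)$ uniform on the unit sphere of $\CC^2$. By \eqref{eq:beta} in dimension two, $|f_\lambda|^2$ is uniform on $[0,|v_\lambda|^2+|w_\lambda|^2]$. Thus $\EE|f_\lambda|=\frac23(|v_\lambda|^2+|w_\lambda|^2)^{1/2}$, and the Cauchy--Schwarz inequality gives $\EE\langle|f|,\one\rangle_H\le\frac23\sqrt2$. Fix an outcome with $\langle|f|,\one\rangle_H^2\le8/9$. Since $\|f\|_H=1$, inequality \eqref{eq:poincare} yields
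\[
\xi_2\ge\langle L_Af,f\rangle_H\ge\langle L|f|,|f|\rangle_H\ge\gap(H)\Big(1-\frac89\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sync}
Suppose that $\gap(G'')\ge\tau$, and let $u$ be the vector computed in Step~3. For every $s\in\CC^{\Lambda''}$ with unimodular entries there is a $\theta$ such that
\[
\|u-e^{i\theta}s\|_2^2\le\Big(\frac{18}\tau\Big)^2\sum_{(\lambda,\mu)\in E''}|A_{\lambda\mu}-s_\lambda\overline{s_\mu}|^2 .
\]
\end{lemma}

\begin{proof}
Write $H=G''$. Let $\zeta v$ be the $\langle\cdot,\cdot\rangle_H$-orthogonal projection of $s$ onto the span of the eigenvector $v$ from Step~3, and let $e^{-i\theta}$ be a phase of $\zeta$. Then $e^{-i\theta}u_\lambda$ is a phase of $\zeta v_\lambda$. By Lemma~\ref{lem:second}, the eigenvalues of $L_A$ on $v^\perp$ are at least $\tau/9$. Together with \eqref{eq:phase}, this gives
\[
\|u-e^{i\theta}s\|_H\le2\|s-\zeta v\|_H\le\frac{18}\tau\|L_As\|_H .
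\]
Square and multiply by $\vol\Lambda''$. On the left, use $\deg\lambda\ge1$. On the right, the Cauchy--Schwarz inequality applied to \eqref{eq:form} gives $(\deg\lambda)|(L_As)_\lambda|^2\le\sum_{\mu\sim\lambda}|A_{\lambda\mu}-s_\lambda\overline{s_\mu}|^2$.
\end{proof}

\begin{remark}
Bounds of the type in Lemma~\ref{lem:sync} are derived from \cite{BSS} in \cite[Theorem 6.3]{ABFM} and \cite[Theorem 3]{IPSV}. Filbir, Krahmer, and Melnyk \cite{FKM} give a direct argument for the unnormalized Laplacian, which also uses \eqref{eq:phase}; their bound has an extra factor involving the largest entry of the eigenvector. Our projection step is the residual estimate of Davis and Kahan \cite{DK}. Lemma~\ref{lem:second} is what allows us to apply it without assuming that the perturbation is small.
\end{remark}

\subsection{The reconstruction error}

\begin{lemma}\label{lem:det}
Suppose that $\gap(G'')\ge\tau$, that $\Phi_{\Lambda''}$ spans $\CC^M$, and that $b_\lambda\ge\delta>0$ for all $\lambda\in\Lambda''$. Then
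\[
\min_\theta\|\tilde x-e^{i\theta}x\|_2\le\left(\frac1{\sqrt\delta}+\frac{90\sqrt r\,\|y\|_\infty}{\tau\delta}\right)\frac{\|\nu\|_2}{\sigma_{\min}(\Phi_{\Lambda''}^*)} .
\]
\end{lemma}

\begin{proof}
Let $s_\lambda$ be a phase of $y_\lambda$, and let $(\lambda,\mu)\in E''$. Considering the endpoint at which $|y|$ is smaller, we see that $\delta\le|y_\lambda y_\mu|+|\nu_\lambda|+|\nu_\mu|$. Multiply this by $|A_{\lambda\mu}-s_\lambda\overline{s_\mu}|$, which is at most $2$, and apply \eqref{eq:phase} and \eqref{eq:edge} to the first term:
\[
\delta\,|A_{\lambda\mu}-s_\lambda\overline{s_\mu}|\le2\left(|\varepsilon_{\lambda\mu}|+|\nu_\lambda|+|\nu_\mu|\right).
\]
Degrees are at most $r$, and $|\varepsilon_{\lambda\mu}|^2\le\frac13\sum_t\nu_{\lambda\mu t}^2$ for the chosen orientation of each edge. Hence
\[
\delta^2\sum_{(\lambda,\mu)\in E''}|A_{\lambda\mu}-s_\lambda\overline{s_\mu}|^2
\le12\sum_{(\lambda,\mu)\in E''}\left(|\varepsilon_{\lambda\mu}|^2+\nu_\lambda^2+\nu_\mu^2\right)\le24r\|\nu\|_2^2 .
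\]
Lemma~\ref{lem:sync} now provides a $\theta$ with $\|u-e^{i\theta}s\|_2\le90\sqrt r\,\|\nu\|_2/(\tau\delta)$. For $\lambda\in\Lambda''$,
\[
|c_\lambda-e^{i\theta}y_\lambda|\le\big|\sqrt{b_\lambda}-|y_\lambda|\big|+|y_\lambda|\,|u_\lambda-e^{i\theta}s_\lambda|
\le\frac{|\nu_\lambda|}{\sqrt\delta}+\|y\|_\infty|u_\lambda-e^{i\theta}s_\lambda| .
\]
The matrix $(\Phi_{\Lambda''}\Phi_{\Lambda''}^*)^{-1}\Phi_{\Lambda''}$ has norm $1/\sigma_{\min}(\Phi_{\Lambda''}^*)$ and maps $(c_\lambda-e^{i\theta}y_\lambda)_{\lambda\in\Lambda''}$ to $\tilde x-e^{i\theta}x$. The claim follows.
\end{proof}

We can now state and prove the precise form of Theorem~\ref{thm:intro}. Condition \eqref{eq:param} below corresponds to the choice of parameters in the proof of \cite[Theorem 4.7]{PS}, with $\tau=\tau_0^2/8$ in the notation used there. The conclusion is void if $\Delta=0$. That event has probability zero by \cite{LPW,Mal}, although the proof does not use this fact.

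\begin{theorem}\label{thm:main}
Fix $K\ge2$, $C_1>0$, $\alpha,\beta\in(0,1)$, and $\tau,d>0$ such that
\begin{equation}\label{eq:param}
\eta:=\frac29-(1-\alpha)-(1-\beta)-\sqrt{2\tau}\ \ge\ \frac3{\sqrt d}.
\end{equation}
Let $x\in\CC^M\setminus\{0\}$. With probability $1-O(M^{-1/5})$, for every $\nu$ with $\|\nu\|_2\le C_1\|x\|_2^2/M$, Algorithm~\ref{alg} applied to the data \eqref{eq:meas} returns a vector $\tilde x$ with
\begin{equation}\label{eq:main}
\min_{\theta\in[0,2\pi)}\|\tilde x-e^{i\theta}x\|_2^2
\le\frac{C_2M^{3/2}\|\nu\|_2^2}{\Delta\,\|x\|_2^2}
\le\frac{C_1C_2\sqrt M\,\|\nu\|_2}{\Delta}.
\end{equation}
If in addition $K\ge40\kappa/(1-\alpha)$ and $d\ge6(\kappa+1)/\eta^2$ for some $\kappa>0$, then the probability is $1-O(M^{-\kappa})$. The constant $C_2$ and the implied constants depend only on $K,C_1,\alpha,\beta,\tau,d$.
\end{theorem}

\begin{proof}
By homogeneity we may assume that $\|x\|_2=1$. We may also assume that $M$ is large, since the implied constants account for the remaining values. Put $\delta=M^{-6/5}$ and consider three events, none of which involves $\nu$.
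\begin{enumerate}
\item[(a)] \emph{$\gap(G)\ge1-\eta$ and $r\le4Kd\log M$.} By Lemma~\ref{lem:graph}, this fails with probability at most $5M^{1-d\eta^2/6}\le5M^{-1/2}$.
\item[(b)] \emph{$\|y\|_\infty^2\le d\log M/M$.} Formula \eqref{eq:beta} applies to each $y_\lambda=\langle\pi(\lambda)^*x,g\rangle$, so this fails with probability at most $n(1-p)^{M-1}\le KM^{1-d/2}\le KM^{1-d\eta^2/6}$.
\item[(c)] \emph{Fewer than $(1-\alpha)n/2$ indices satisfy $|y_\lambda|^2<2\delta$.} By \eqref{eq:beta}, each index does so with probability at most $2\delta M$. By Markov's inequality, the event fails with probability at most $4M^{-1/5}/(1-\alpha)$.
\end{enumerate}

Assume that all three hold, and let $\|\nu\|_2\le C_1/M$. If $b_\lambda<\delta$, then $|y_\lambda|^2<2\delta$ or $|\nu_\lambda|>\delta$. The latter occurs for at most $\|\nu\|_2^2/\delta^2\le C_1^2M^{2/5}\le(1-\alpha)n/2$ indices. By (c), Step~1 therefore removes every vertex with $b_\lambda<\delta$. Moreover,
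\[
\frac{|R|}n+\sqrt{2\tau}\le\frac29-\eta+\frac2n\le\frac29(1-\eta),
\]
so Lemma~\ref{lem:prune} gives $\gap(G'')\ge\tau$ and $|\Lambda''|\ge2n/3$. In particular, $\sigma_{\min}^2(\Phi_{\Lambda''}^*)\ge\Delta$. Inserting (a) and (b) into Lemma~\ref{lem:det}, we obtain
\[
\min_\theta\|\tilde x-e^{i\theta}x\|_2\le\left(M^{3/5}+\frac{180\,d\sqrt K}{\tau}M^{7/10}\log M\right)\frac{\|\nu\|_2}{\sqrt\Delta}.
\]
The factor in parentheses is $O(M^{3/4})$. This is the first inequality in \eqref{eq:main}, and the second follows from the bound on $\|\nu\|_2$.

Under the additional assumptions, (a) and (b) fail with probability $O(M^{-\kappa})$ by the estimates already given. Lemma~\ref{lem:small}, with $a=2\delta$ and $\epsilon=(1-\alpha)/2$, shows that (c) fails with probability $O(M^{-(1-\alpha)K/40})=O(M^{-\kappa})$.
\end{proof}

\section{Conclusions}

The robustness of the algorithm of \cite{PS} follows from a deterministic estimate and crude bounds on the frame coefficients. For the rate $M^{-1/5}$, the only property of the Gabor frame that enters the proof is that each of its vectors is uniformly distributed on the sphere.

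The threshold $\delta$ can be chosen differently. For fixed $0<a\le1/5$, the same proof with $\delta=M^{-1-a}$ replaces $\sqrt M$ in \eqref{eq:main} by $M^{2a}\log^2M$, with probability $1-O(M^{-a})$. We do not address the conjectures of \cite{PS} on a lower bound for $\Delta$ and on a guarantee for all signals at once.

\appendix
\section{A sharper bound on the number of small coefficients}

The following higher-moment version of estimate (c) is used only to improve the exponent in the failure probability.

\begin{lemma}\label{lem:small}
Let $\|x\|_2=1$, $a>0$, $0<\epsilon<1$, and $m=\lceil\epsilon K/4\rceil<M$. The probability that $|y_\lambda|^2<a$ for at least $\epsilon n$ indices $\lambda\in\Lambda$ is at most $(4aM/\epsilon)^m$.
\end{lemma}

\begin{proof}
Put $x_\lambda=\pi(\lambda)^*x$, so that $\|x_\lambda\|_2=1$ and $y_\lambda=\langle x_\lambda,g\rangle$. Call $\lambda$ \emph{small} if $|y_\lambda|^2<a$. Call a tuple $(\lambda_1,\dots,\lambda_m)$ \emph{separated} if each $x_{\lambda_j}$ has squared distance at least $1/2$ from the span of its predecessors. Being separated does not depend on $g$.

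By Parseval's identity, every unit vector $h$ satisfies
\[
\sum_{\lambda\in\Lambda}|\langle x_\lambda,h\rangle|^2=M\sum_{j\in\ZZ_M}|x(j)|^2\sum_{k\in F}|h(j-k)|^2\le M .
\]
If $P$ is an orthogonal projection of rank less than $m$, it follows that $\sum_\lambda\|Px_\lambda\|_2^2\le(m-1)M$. Thus at most $2(m-1)M\le\epsilon n/2$ indices have $\|Px_\lambda\|_2^2>1/2$. Choosing entries one at a time, we see that any set of at least $\epsilon n$ indices contains at least $(\epsilon n/2)^m$ separated tuples.

Fix a separated tuple. Let $e_1,\dots,e_m$ be the Gram--Schmidt orthonormalization of $x_{\lambda_1},\dots,x_{\lambda_m}$, and put $z_j=\langle g,e_j\rangle$. The vector $z$ is distributed as the first $m$ coordinates of $g$. It therefore has the standard density
\[
\frac{(M-1)!}{\pi^m(M-m-1)!}\,(1-\|z\|_2^2)^{M-m-1}\le\Big(\frac M\pi\Big)^m
\]
on the unit ball of $\CC^m$. Now $\overline{y_{\lambda_j}}$ is a linear combination of $z_1,\dots,z_j$ in which the coefficient of $z_j$ has squared modulus at least $1/2$. Given $z_1,\dots,z_{j-1}$, smallness of $\lambda_j$ thus confines $z_j$ to a disc of area at most $2\pi a$. Hence all $m$ indices are small with probability at most $(2aM)^m$.

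The expected number of separated tuples of small indices is therefore at most $(2aMn)^m$. By Markov's inequality, this number reaches $(\epsilon n/2)^m$ with probability at most $(4aM/\epsilon)^m$.
\end{proof}

\end{document}
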